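\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\val}{\operatorname{val}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Testing Equality in Communication Graphs\\ with Polylogarithmic Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of the $k$ vertices of a connected graph $G$ holds an $n$-bit string,
and the vertices have to decide deterministically, by sending messages along
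the edges, whether all the strings are the same. This takes at least
$fc(G)n$ bits, where $fc(G)$ is the fractional cut packing number. The known
nontrivial protocols rest on Behrend's construction and have an error term of
order $\sqrt n$. We show that $fc(G)n+O(\log^2 n)$ bits suffice, unless the
vertex set splits into three parts whose cuts all appear in a maximum
fractional packing. In particular, the complexity is $kn/2+O(\log^2 n)$ for
the complete graph on $k\ge4$ vertices, and $5n+O(\log^2 n)$ for the Petersen
graph. For any one of the excluded graphs, an error term $o(\sqrt n)$ would
improve the order of the exponent in Behrend's bound for the
Ruzsa--Szemer\'edi problem. The proof uses orthogonal representations of
graphs and a recursion that hides the carries arising in Behrend's argument.
\end{abstract}

\section{The problem}

Let $G$ be a connected graph on a set $V$ of $k\ge2$ vertices. Every vertex is
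a player with an input in $\{0,1\}^n$, and adjacent players can exchange
messages. We consider deterministic protocols that are static, as in
\cite{AES}: the order of the messages, their senders, their receivers and
their lengths are fixed in advance. At the end each player accepts or rejects,
and all of them must accept exactly when all the inputs coincide. Let $f(n,G)$
be the least total number of bits sent by such a protocol. Throughout the
paper $G$ is fixed and $n$ is large, implied constants may depend on $G$, and
logarithms are in base $2$.

The problem was introduced by Liang and Vaidya \cite{LV}, who showed that
$f(n,K_k)\ge kn/2$. Protocols with $kn/2+o(n)$ bits for complete graphs are
due to Brody, to Brody and H{\aa}stad, and to Alon, Moitra and Sudakov
\cite{AMS}; see \cite{AES} for this history. Alon, Efremenko and Sudakov
\cite{AES} treated general graphs. Their proofs give
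$$
fc(G)\,n\ \le\ f(n,G)\ \le\ \tfrac12c_2(G)\,n+O(\sqrt n),
$$
where $fc(G)$ is the fractional cut packing number, defined below, and
$c_2(G)$ is the least number of edges in a $2$-edge connected spanning
subgraph in which edges may be doubled. For the lower bound see also
\cite{CR}, and for a recent account of the subject see \cite{ER}.

The leading term of $f(n,G)$ can be obtained from the work of Vrana and
Christandl \cite{VC} on entanglement distillation. Their construction, combined
with the pigeonhole argument of Behrend \cite{Be}, gives
$f(n,G)\le fc(G)n+O(\sqrt n)$ for every $G$. We include this short deduction,
without claiming novelty, since it is our starting point. Our subject is the
{\em excess}
$$
\Delta(n,G)=f(n,G)-fc(G)\,n .
$$
The term $\sqrt n$ in the bounds above is the familiar loss in Behrend's sets
with no three-term progression. For the triangle, reducing its order amounts
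to progress on the problem of Ruzsa and Szemer\'edi \cite{RS}. We determine the
graphs to which this obstacle extends, and for all other graphs we reduce the
excess to $O(\log^2n)$.

\section{Results}

For $\emptyset\ne Y\subsetneq V$ write $\overline Y=V\setminus Y$, and let
$\delta(Y)$ be the cut consisting of the edges between $Y$ and $\overline Y$.
A {\em fractional packing of cuts} gives nonnegative weights to the cuts, so
that the cuts containing any one edge have total weight at most $1$. The
maximum total weight of such a packing is $fc(G)$.

\begin{definition}
A connected graph $G$ is {\em triangular} if there is a partition of $V$ into
three nonempty sets $V_1,V_2,V_3$ and a maximum fractional packing of cuts in
which $\delta(V_1)$, $\delta(V_2)$ and $\delta(V_3)$ all have positive weight.
\end{definition}

Cycles are the basic examples of triangular graphs. Our main result concerns
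all the graphs that are not triangular.

\begin{theo}\label{tmain}
If a connected graph $G$ is not triangular, then
$$
f(n,G)=fc(G)\,n+O(\log^2n).
$$
\end{theo}

The protocol has a single round. The next theorem shows that the hypothesis
cannot be weakened at all without a corresponding advance for the triangle. Let
$rs(N)$ be the maximum number of edges in an $N$-vertex graph in which every
edge lies in exactly one triangle. The best lower bounds we know of have the
form $rs(N)\ge N^22^{-O(\sqrt{\log N})}$, which goes back to \cite{Be,RS}.

\begin{theo}\label{ttri}
For every triangular graph $G$ there is a constant $\gamma>0$ such that
$$
\gamma\,\Delta(n,K_3)\ \le\ \Delta(n,G)\ \le\ O(\sqrt n).
$$
If $\Delta(n,G)=o(\sqrt n)$ for some triangular graph $G$, then
$rs(N)\ge N^22^{-o(\sqrt{\log N})}$.
\end{theo}

Here are some graphs covered by Theorem \ref{tmain}.

\begin{coro}\label{cex} \mbox{}
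\begin{enumerate}
\item For every $k\ge4$, $f(n,K_k)=kn/2+O(\log^2n)$.
\item If $r$ is odd and $G$ is an $r$-regular $r$-edge connected graph on $k$
vertices, then $f(n,G)=kn/2+O(\log^2n)$. For the Petersen graph this is
$5n+O(\log^2n)$.
\item If $t\ge s\ge1$ and $t\ge3$, then $f(n,K_{s,t})=tn+O(\log^2n)$.
\end{enumerate}
\end{coro}

In the first two parts the error term cannot be replaced by a constant, except
for the graph with one edge.

\begin{prop}\label{punb}
For every connected graph $G$ on $k\ge3$ vertices, $f(n,G)-kn/2$ tends to
infinity with $n$.
\end{prop}

\section{Proofs}

\subsection{Preliminaries}

A {\em cover} is a nonnegative weight function $w$ on the edges of $G$ that
gives every cut weight at least $1$. By linear programming duality, an optimal
cover has total weight $fc(G)$. Its lightest cut has weight exactly $1$.

\begin{lemma}\label{llp}
$G$ is not triangular if and only if it has a rational optimal cover for which
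$V$ cannot be partitioned into three nonempty sets whose cuts all have
weight $1$.
\end{lemma}

\begin{pf}
By complementary slackness, a cut that has positive weight in some maximum
packing has weight $1$ in every optimal cover. This gives the ``if'' part. By
strict complementarity \cite{GT}, the converse holds as well: a cut that has
weight $1$ in every optimal cover has positive weight in some maximum packing.
Let $w$ be the average of the vertices of the polytope of optimal covers, and
let $\mu$ be the average of the vertices of the polytope of maximum packings.
Then $w$ is rational, and every cut of $w$-weight $1$ has positive
$\mu$-weight. This gives the ``only if'' part.
\end{pf}

A {\em labeling} of a multigraph on $V$ assigns to each edge $e$ a label $a_e$
from a finite alphabet $\Sigma_e$. In analogy with the faithful hosts of
\cite{AES}, call a family $\F$ of labelings {\em faithful} if it has the
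following property. Whenever members $a^v\in\F$, $v\in V$, satisfy
$a^u_e=a^v_e$ for every edge $e=uv$, all the $a^v$ are equal. Note that two
members of a faithful family that agree on a cut are equal.

\begin{lemma}\label{lfaith}
There is a protocol that sends $b(e)$ bits along each edge $e$ of $G$ if and
only if $G$ has a faithful family of size $2^n$ with
$\Sigma_e=\{0,1\}^{b(e)}$. In particular, every protocol sends at least $n$
bits across every cut.
\end{lemma}

\begin{pf}
Given the family, identify its members with the inputs. For each edge $e$, one
end sends the label of $e$ in its own input, and the other end rejects if this
differs from its own label of $e$.

Given a protocol, let $a_e(x)$ be the transcript on $e$ when all the inputs are
$x$. Suppose that inputs $x_v$ satisfy $a_e(x_u)=a_e(x_v)$ for every edge
$e=uv$. By induction on the messages, each player $v$ sees what it sees when
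all the inputs are $x_v$. So all the players accept, and the $x_v$ are equal.
Hence the labelings $a(x)$ are distinct and form a faithful family.
\end{pf}

Fix a rational optimal cover $w$, and a positive integer $\lambda$ such that
$\lambda w$ is integral. Let $\Gamma=(V,E)$ be the multigraph that has
$\lambda w(e)$ copies of each edge $e$ of $G$ and, in addition, one loop at
each vertex. Its edge connectivity is $\lambda$. Labels of loops need not be
sent. Therefore, by the protocol in the last proof,
\begin{equation}\label{eprot}
f(n,G)\le\lambda\,fc(G)\,m\quad
\mbox{if $\Gamma$ has a faithful family of size $2^n$ with $m$-bit labels.}
\end{equation}

When convenient we treat an edge as the set of its ends. For $Y\subseteq V$,
let $E(Y)$ be the set of edges of $\Gamma$ that meet $Y$. This defines $E(v)$
for a vertex $v$ and $E(e)$ for an edge $e$. Because of the loops,
$|E(v)|\ge\lambda+1$. Put $D=|E|-\lambda$. A {\em representation} of $\Gamma$
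is a system of vectors $h_e\in\Q^D$, $e\in E$, in which disjoint edges have
orthogonal vectors and any $D$ of the vectors are linearly independent.

\begin{lemma}[\cite{LSS}, \cite{VC}]\label{llss}
$\Gamma$ has a representation.
\end{lemma}

Over the reals this is the theorem of Lov\'asz, Saks and Schrijver \cite{LSS},
applied to the line graph of $\Gamma$, which is $\lambda$-connected. The
rational version is Theorem 3 of \cite{VC}.

\begin{pf}[Proof of the upper bound in Theorem \ref{ttri}]
The argument follows \cite{VC} and applies to every connected graph. Take an
integral representation, and labels $a_e\in\{0,\ldots,q-1\}^d$. The vector
$\sigma(a)=\sum_eh_e\otimes a_e\in\Z^{Dd}$ takes at most $2^{O(d)}q^{Dd}$
values. Let $\sigma_0$ be the most popular one. Since disjoint edges have
orthogonal vectors,
$$
\|\sigma(a)-\sigma_0\|^2=\sum_{v\in V}F_v(a),
$$
where $F_v(a)$ is an integer of size $O(dq^2)$ that depends only on the labels
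on $E(v)$. Among the labelings with $\sigma(a)=\sigma_0$, let $\F$ be a largest
set on which all the $F_v$ are constant. These constants add up to zero.

Suppose that a labeling $a$ agrees on each $E(v)$ with some $a^v\in\F$. Then
$\sum_vF_v(a)=0$, and so $\sigma(a)=\sigma(a^v)$. The vectors $h_e$ with
$e\notin E(v)$ are independent, and hence $a=a^v$. Thus $\F$ is faithful. For
$q=2^d$ the labels have $d^2$ bits and $|\F|\ge2^{\lambda d^2-O(d)}$. Now apply
(\ref{eprot}) with $d=\sqrt{n/\lambda}+O(1)$.
\end{pf}

\subsection{The upper bound}

Call a set $\emptyset\ne Y\subsetneq V$, and also its cut, {\em tight} if
$|\delta(Y)|=\lambda$ in $\Gamma$. Throughout this subsection we assume that
\begin{equation}\label{ehyp}
\mbox{$V$ has no partition into three tight sets.}
\end{equation}
By Lemma \ref{llp}, this can be arranged whenever $G$ is not triangular.
Theorem \ref{tmain} will follow from the next lemma.

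\begin{lemma}\label{lmain}
For every large $n$, $\Gamma$ has a faithful family with $n$-bit labels and at
least $2^{\lambda n-O(\log^2n)}$ members.
\end{lemma}

Here is the plan. The previous proof loses $O(\log(dq))$ bits by fixing the
numbers $F_v$. It loses $O(d)$ more bits by fixing $\sigma(a)$ over the
integers, and not just modulo $q$. In other words, it pays for a vector of
carries, as do the protocols of \cite{LPS,LS} for the Exactly-$N$ problem. We
take $q=n^{O(1)}$ and never fix the carries. They are instead stored as the
difference between new labels on two edges that lie in no common tight cut. No
tight cut sees any redundancy, so the new labels also encode a fresh part of
the input at the full rate.

To evaluate the quadratic form we then need products of labels of disjoint
edges $e$ and $f$. For this, further labels give one end of $f$ a vector $y$
and the other end $y+z$, where $z$ belongs to $e$. This device comes from
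two-server private information retrieval \cite{CGKS}; integer shifts are used
in a similar way in \cite{FLN}. The new labels have carries of their own, but
there are only half as many of them, and the process ends after $O(\log n)$
stages. Condition (\ref{ehyp}) resembles the condition of Hirt and Maurer
\cite{HM} for perfectly secure computation, although we use no result of that
theory.

We begin with the structure of the tight sets. Fix a vertex $v_0$, and let
$\LL$ consist of $V$ and of all tight sets that avoid $v_0$. Any two members of
$\LL$ are disjoint or nested. Indeed, if $X,Y\in\LL$ are neither, the standard
inequalities
$$
|\delta(X\cap Y)|+|\delta(X\cup Y)|\le2\lambda,\qquad
|\delta(X\setminus Y)|+|\delta(Y\setminus X)|\le2\lambda
$$
show that $X\cap Y$, $X\setminus Y$ and $\overline X$ are all tight, contrary
to (\ref{ehyp}).

The {\em children} of $X\in\LL$ are the maximal members of $\LL$ properly
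contained in $X$. The {\em bag} $B_X$ is the set of edges that meet $X$ and are
not contained in a child of $X$. Two edges, possibly equal, are {\em linked} if
no tight set contains one of them and is disjoint from the other.

\begin{lemma}\label{lbags} \mbox{}
\begin{enumerate}
\item Every edge lies in some bag. If $Y$ is a child of $X$, then
$\delta(Y)\subseteq B_X\cap B_Y$.
\item Any two edges in the same bag are linked.
\item Every bag $B_X$ contains two distinct edges $e_X,f_X$ that lie in no
common tight cut.
\end{enumerate}
\end{lemma}

\begin{pf}
An edge lies in the bag of the smallest member of $\LL$ that contains it. The
rest of part 1 is immediate, since the children of a set are pairwise disjoint.

If two edges of $B_X$ are not linked, then some $Y\in\LL$ contains one of them,
say $e$, and is disjoint from the other, $f$. As $e$ meets $X$ and lies in no
child of $X$, we have $Y\supseteq X$. But then $f$ meets $Y$. This proves
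part 2.

For part 3, suppose first that some $v\in X$ lies in no child of $X$. Then we
take the loop at $v$ and any other edge at $v$. Otherwise $X\ne V$, and
$\overline X$ together with the children of $X$ partitions $V$ into at least
three tight sets. By (\ref{ehyp}) there are at least four. The edges between
different parts belong to $B_X$ and form a $\lambda$-regular multigraph on the
parts. Such a multigraph is not supported on a star or on a triangle, so it has
two edges $e_X,f_X$ that meet four different parts. Every tight cut has a side
contained in a single part, and all the edges of the cut meet that part. Hence
it cannot contain both $e_X$ and $f_X$.
\end{pf}

A {\em check matrix} is an integer matrix $H$ with $D$ linearly independent
rows and with columns indexed by $E$, that has two properties. First, each row
$i$ comes with a {\em site} $X_i\in\LL$ and is supported in $B_{X_i}$. Second,
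for every $v$, no nonzero vector of $\ker H$ vanishes on $E(v)$. We need two
kinds of check matrices. The first kind will store carries.

\begin{lemma}\label{lcarry} \mbox{}
\begin{enumerate}
\item Let $C\subseteq\Q^E$ be a subspace in which no nonzero vector vanishes
on a tight cut. Then $C^\perp$ is spanned by vectors each of which is supported
in a bag.
\item For every $X\in\LL$ there is a check matrix $H$ such that
$(Ha)_1=a_{f_X}-a_{e_X}$ and $\ker H$ contains the all-ones vector.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $a$ be orthogonal to every vector of $C^\perp$ that is supported in a bag.
Then on each bag $B_X$ it agrees with some $c^X\in C$. If $Y$ is a child of
$X$, then $c^X$ and $c^Y$ agree on $\delta(Y)$ and are therefore equal. So all
the $c^X$ are equal, and $a\in C$. This proves part 1.

For part 2, choose integers $\xi_g$, $g\in E$, that are distinct except that
$\xi_{e_X}=\xi_{f_X}$. Let $C$ consist of the vectors $(P(\xi_g))_{g\in E}$,
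where $P$ is a rational polynomial of degree less than $\lambda$. Each tight
cut and each set $E(v)$ carries at least $\lambda$ distinct numbers $\xi_g$.
Hence $\dim C=\lambda$, and no nonzero vector of $C$ vanishes on one of these
sets. The form $a_{f_X}-a_{e_X}$ lies in $C^\perp$ and is supported in $B_X$.
By part 1 it extends to a basis of $C^\perp$ consisting of integer vectors
supported in bags.
\end{pf}

The second kind of check matrix will pass a value from an edge $e$ to the two
ends of an edge $f$, as a difference. It rests on a supplement to Lemma
\ref{llss}. Given a representation and a set $A\subseteq E$, put
$$
U(A)=\{x\in\Q^D:\ \langle x,h_g\rangle=0\mbox{ for all }g\notin A\}.
$$
Then $U(A)\cap U(A')=U(A\cap A')$ and $\dim U(A)=\max(|A|-\lambda,0)$. By
comparing dimensions,
\begin{equation}\label{esum}
U(A)+U(A')=U(A\cup A')\quad\mbox{if }|A\cap A'|\ge\lambda.
\end{equation}

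\begin{lemma}\label{lnon}
If $e$ and $f$ are linked, there is a representation in which $U(E(e))$ and
$U(E(f))$ are not orthogonal.
\end{lemma}

\begin{pf}
Give the set of representations the topology it inherits from $(\Q^D)^E$. For
$|A|\ge\lambda$ the vectors that define $U(A)$ are independent, so the
orthogonal projection onto $U(A)$ varies continuously. Thus non-orthogonality
of two such spaces is an open condition.

Call a pair $(A,Y)$, with $E(e)\subseteq A\subseteq E$ and
$f\subseteq Y\subseteq V$, {\em bad} if $U(A)\perp U(E(Y))$ throughout some
nonempty open set $\OO$ of representations. If the lemma fails, then
$(E(e),f)$ is bad. Choose a bad pair with $|A|+|Y|$ as large as possible.

We claim that $\delta(Y)\subseteq A$. Suppose that $g\in\delta(Y)\setminus A$,
and put $A'=A\cup\{g\}$. By maximality, the open set $\OO'\subseteq\OO$ on
which $U(A')$ is not orthogonal to $U(E(Y))$ is nonempty. Since $U(A)$ has
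codimension one in $U(A')$, throughout $\OO'$ we have
$$
U(A)=U(A')\cap U(E(Y))^\perp .
$$
The right side does not involve $h_g$, because $g$ belongs to both $A'$ and
$E(Y)$. Take any representation in $\OO'$ and any $x\in U(E(g))$. For a small
rational $\varepsilon\ne0$, replacing $h_g$ by $h_g+\varepsilon x$ gives
another representation in $\OO'$, and it has the same space $U(A)$. As
$g\notin A$, this space is orthogonal to $h_g$ and to $h_g+\varepsilon x$, and
hence to $x$. Thus $U(A)\perp U(E(g))$ throughout $\OO'$. The sets $E(g)$ and
$E(Y)$ share all the edges at one end of $g$. By (\ref{esum}), the pair
$(A,Y\cup g)$ is bad. This contradicts maximality and proves the claim.

The space $U(A\cap E(Y))$ is orthogonal to itself, and so
$|A\cap E(Y)|\le\lambda$. If an end $v$ of $e$ were in $Y$, this intersection
would contain $E(v)$, which is too large. So $Y$ contains $f$ and is disjoint
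from $e$. By the claim, $\delta(Y)\subseteq A\cap E(Y)$, and so $Y$ is tight.
This is impossible, since $e$ and $f$ are linked.
\end{pf}

\begin{lemma}\label{lshare}
Let $e$ and $f=uv$ be linked edges. There are a check matrix $H$, integers
$\phi_1,\ldots,\phi_D$, positive integers $\omega_1,\ldots,\omega_D$ and linear
forms $\rho,\rho'$ on $\Q^E$ with the following properties.
\begin{enumerate}
\item[(a)] $\phi_i=0$ unless $e\in B_{X_i}$.
\item[(b)] The quadratic form $\sum_i\omega_i((Ha)_i-\phi_it)^2$, in the
variables $a_g$ and $t$, has no monomial $a_ga_{g'}$ with $g$ disjoint from
$g'$, and no monomial $ta_g$ with $g$ disjoint from $e$.
\item[(c)] The form $\rho$ involves only the edges of $E(u)$, and it is not
identically zero on $\ker H$. The form $\rho'$ involves only the edges of
$E(v)$. The form $\rho'(a)-\rho(a)-t$ is a rational linear combination of the
forms $(Ha)_i-\phi_it$.
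\end{enumerate}
\end{lemma}

\begin{pf}
By Lemma \ref{lnon} there are a representation and vectors $y\in U(E(e))$ and
$y'\in U(E(f))$ with $\langle y,y'\rangle=1$. After scaling, $y$ and all the
$h_g$ are integral. Let $C=\{a\in\Q^E:\sum_ga_gh_g=0\}$. A nonzero vector of
$C$ has fewer than $\lambda$ zero entries. The map
$x\mapsto(\langle x,h_g\rangle)_{g\in E}$ is an isomorphism from $\Q^D$ to
$C^\perp$. Hence, by part 1 of Lemma \ref{lcarry}, the spaces $U(B_X)$ span
$\Q^D$.

Let $Y$ be tight. The $D$ vectors $h_g$ with $g\notin\delta(Y)$ form a basis.
Those with $g\subseteq Y$ and those with $g\subseteq\overline Y$ therefore span
two spaces that are orthogonal complements of each other. These spaces are
$U(E(Y))$ and $U(E(\overline Y))$, and so
\begin{equation}\label{eorth}
U(E(Y))\perp U(E(\overline Y)).
\end{equation}
Let $X,X'$ be distinct members of $\LL$, say with $X'\not\subseteq X$. Then $X$
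is tight, and it is either disjoint from $X'$ or contained in a child of $X'$.
So $B_X\subseteq E(X)$ and $B_{X'}\subseteq E(\overline X)$, and (\ref{eorth})
gives $U(B_X)\perp U(B_{X'})$. Consequently $\Q^D$ has an orthogonal basis of
integer vectors $x_1,\ldots,x_D$, with $x_i\in U(B_{X_i})$ for some
$X_i\in\LL$. Put
$$
H_{ig}=\langle x_i,h_g\rangle,\qquad \phi_i=\langle x_i,y\rangle,\qquad
\omega_i=\Omega/\|x_i\|^2,\qquad\mbox{where }\Omega=\prod_i\|x_i\|^2 .
$$
Then $H$ is a check matrix with kernel $C$.

If $e\notin B_X$, then $e$ is contained in a set $Y$ that is either
$\overline X$ or a child of $X$. In both cases $Y$ is tight,
$E(e)\subseteq E(Y)$ and $B_X\subseteq E(\overline Y)$. By (\ref{eorth}),
$y\perp U(B_X)$, which proves (a). The form in (b) equals
$\Omega\|\sum_ga_gh_g-ty\|^2$, which proves (b). Finally,
$$
\Big\langle y',\sum_ga_gh_g-ty\Big\rangle=\sum_{g\in E(f)}\langle y',h_g\rangle a_g-t
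$$
is a combination of the forms $(Ha)_i-\phi_it$. Write the sum on the right as
$\rho'(a)-\rho(a)$, with $\rho$ supported in $E(u)$ and $\rho'$ in $E(v)$. If
$\rho$ vanishes on $C$, add $a_f$ to both forms. The coordinate $a_f$ does not
vanish on $C$, since $h_f$ is a combination of the other vectors. This
proves (c).
\end{pf}

\begin{pf}[Proof of Lemma \ref{lmain}]
Fix a matrix as in Lemma \ref{lcarry} for each $X\in\LL$, and the objects of
Lemma \ref{lshare} for each ordered pair of linked edges. Let $\ell=|\LL|$, let
$\pi$ be the number of these pairs, and put $\kappa=\ell+6\ell\pi$ and
$c=D\kappa$. None of this depends on $n$.

Choose a prime $p$ between $n^2$ and $2n^2$, and put
$$
q=p^{2c},\qquad J=\lceil\log n\rceil+1,\qquad
d_j=\lceil d/2^j\rceil\quad(0\le j\le J),\qquad
N=q^{\kappa(d_0+\cdots+d_J)},
$$
where $d$ is the largest integer for which $N\le2^n$. For large $n$ we have
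$1\le d\le n$, and so $d_{J-1}=d_J=1$. Also $d_{j-1}\le2d_j$. The maximality
of $d$ gives
\begin{equation}\label{eN}
\log N\ge n-\kappa(J+1)\log q=n-O(\log^2n).
\end{equation}
Every fixed nonzero rational number is a unit modulo $q$ once $n$ is large. We
use this for finitely many numbers that arise from the objects fixed above.

\medskip\noindent{\em Digits.}
Let $P$ be $p$ or $p^2$. For a vector $y$ of residues modulo $q$, represented
in $\{0,\ldots,q-1\}$, let $\dig_P(y)$ be the list of the base $P$ digits of
all its entries. Each entry contributes $2c$ digits if $P=p$, and $c$ digits if
$P=p^2$. Let $\val_P$ be the linear map, defined on all integer vectors of this
length, that multiplies the digits of each entry by their place values and adds
them. Say that $y$ is {\em $(P,R)$-safe} if all its digits lie in $[R,P-1-R]$.
If $y$ is $(P,R)$-safe and $z$ is an integer vector with $\|z\|_\infty\le R$,
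then $\dig_P(y)+z$ is again a list of digits. Hence in this case
\begin{equation}\label{edig}
y'\equiv y+\val_P(z)\pmod q\quad\mbox{implies}\quad\dig_P(y')-\dig_P(y)=z.
\end{equation}

\medskip\noindent{\em The labels.}
A {\em layer} of length $m$ assigns a vector in $\{0,\ldots,q-1\}^m$ to every
edge. When one layer is under discussion, we write $a_g$ for its vector on $g$,
and apply linear forms to these vectors coordinatewise. A labeling consists of
{\em stages} $j=0,\ldots,J$. Stage $j$ has
\begin{itemize}
\item a {\em carry layer} of length $d_j$ for each $X\in\LL$, which uses the
matrix of Lemma \ref{lcarry};
\item a {\em sharing layer} of length $6\ell d_j$ for each ordered pair $(e,f)$
of linked edges, which uses the objects of Lemma \ref{lshare}.
\end{itemize}
The label of an edge is the list of its vectors in all the layers. The layers
of stage $j$ have total length $\kappa d_j$, so there are $N\le2^n$ possible
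labels.

The following definitions apply to every labeling. Let $z^j_e$ be the list of
the base $p$ digits of the vectors of the edge $e$ in all carry layers of
stages $j-1$ and $j$ (only stage $0$ if $j=0$). There are at most
$6c\ell d_j$ such digits, and we pad the list with zeros to exactly this
length. Thus $z^j_e$ depends only on the label of $e$, and
$\val_{p^2}(z^j_e)\in\{0,\ldots,q-1\}^{6\ell d_j}$.

The {\em residuals} of stage $j$ are the integer vectors
$$
\begin{array}{lll}
(Ha)_i, & 2\le i\le D, & \mbox{for each carry layer of stage }j,\\[3pt]
(Ha)_i-\phi_i\val_{p^2}(z^j_e), & 1\le i\le D, &
\mbox{for each sharing layer $(e,f)$ of stage }j.
\end{array}
$$
They are not reduced modulo $q$. Their entries have absolute value at most
$Rq$, for an integer $R\ge1$ that does not depend on $n$. A residual has the
site $X_i$ of its row. Its entries have {\em weight} $1$ in a carry layer, and
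weight $\omega_i$ in a sharing layer.

For $j\ge1$ and $X\in\LL$, let $r^j_X$ be the concatenation of all the
residuals of stage $j-1$ that have site $X$. It has at most
$D\kappa d_{j-1}\le2cd_j$ entries, and we pad it with zeros of weight $1$ to
length $2cd_j$. Let $r^0_X$ consist of $2cd_0$ zeros of weight $1$.

A labeling is {\em valid} if the following hold for all $0\le j\le J$.
\begin{itemize}
\item[(I$_j$)] All the residuals of stage $j$ are divisible by $q$.
\item[(II$_j$)] For every $X\in\LL$, the vector $r^j_X/q$ is integral, and the
carry layer $X$ of stage $j$ satisfies
$a_{f_X}-a_{e_X}\equiv\val_p(r^j_X/q)\pmod q$.
\end{itemize}
A labeling is {\em safe} if $a_{e_X}$ is $(p,R)$-safe in every carry layer $X$,
and $\rho(a)$ is $(p^2,p)$-safe in every sharing layer.

\medskip\noindent{\em Counting.}
Order the layers by stage, with the carry layers first within each stage. Given
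the earlier layers, the conditions on a layer have the form
$Ha\equiv\sigma\pmod q$ with a prescribed right side $\sigma$. The nonzero
minors of $H$ are units modulo $q$. Since $H$ has rank $D$, the system has
exactly $q^\lambda$ solutions in each coordinate. Since the columns outside
$E(v)$ are independent, a solution is determined by its values on $E(v)$. By
induction on the layers, there are exactly $N^\lambda$ valid labelings, and
\begin{equation}\label{edet}
\mbox{two valid labelings that agree on some $E(v)$ are equal.}
\end{equation}

In a uniformly random valid labeling, each layer is a uniformly random solution
of its system, given the earlier layers. The form $a_{e_X}$ in a carry layer,
and the form $\rho$ in a sharing layer, is nonzero on some fixed integer vector
of $\ker H$. Adding multiples of this vector shows that the value of the form
is uniformly distributed modulo $q$. So each of its digits violates safety with
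probability at most $2R/p$. There are at most $\log N\le n$ such digits
altogether, and $p\ge n^2$. Hence at least $N^\lambda/2$ labelings are both
valid and safe.

\medskip\noindent{\em The tests.}
For an arbitrary labeling, use the carry layer $X$ of stage $j$ to define
$$
s^j_X=\dig_p(a_{f_X})-\dig_p(a_{e_X})\in\Z^{2cd_j},
\qquad\mbox{and put}\qquad
\Phi_j=\sum_{X\in\LL}\|r^j_X-qs^j_X\|_\omega^2 .
$$
Here $\|\cdot\|_\omega^2$ is the sum of the squares of the entries, each
multiplied by the weight of the corresponding entry of $r^j_X$. For a valid and
safe labeling, (II$_j$) and (\ref{edig}) give $s^j_X=r^j_X/q$, and so
$\Phi_j=0$. In the other direction, $\val_p(s^j_X)=a_{f_X}-a_{e_X}$ holds for
every labeling. Therefore, for every labeling,
\begin{equation}\label{eback}
\Phi_j=0\quad\mbox{implies (II$_j$) and, if $j\ge1$, also (I$_{j-1}$).}
\end{equation}

We claim that there are integer valued functions $F_{j,v}$, of absolute value
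at most $n^{O(1)}$, such that $F_{j,v}$ depends only on the labels on $E(v)$
and
\begin{equation}\label{elocal}
\Phi_j=\sum_{v\in V}F_{j,v}\quad\mbox{for every safe labeling that satisfies (I$_j$).}
\end{equation}
To prove this, expand
$$
\Phi_j=\sum_{X\in\LL}\Big(\|r^j_X\|_\omega^2-2q\langle r^j_X,s^j_X\rangle_\omega
+q^2\|s^j_X\|_\omega^2\Big).
$$
Consider first the weighted squares of the residuals of one sharing layer
$(e,f)$ of stage $j-1$, collected from all the sites. Recall that
$\val_{p^2}(z_e^{j-1})$ depends only on the label of $e$. By Lemma
\ref{lshare}(b), their total is a sum of terms each of which depends only on
the labels at one vertex.

To handle the other products, we note two facts.
\begin{itemize}
\item Every entry of $s^j_X$, and every entry of $r^j_X$ that comes from a
carry layer, is an integer linear combination of entries of the vectors $z^j_e$
with $e\in B_X$.
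\item Every entry of $s^j_X$ or of $r^j_X$ is a sum of integers each of which
depends only on the label of a single edge $f\in B_X$. For the residuals of
sharing layers this uses Lemma \ref{lshare}(a).
\end{itemize}
Each remaining product has a factor covered by the first fact, and its other
factor is covered by the second. So the rest of $\Phi_j$ is a sum of terms
$\zeta\theta$, where $\zeta$ is an entry of $z^j_e$, the integer $\theta$
depends only on the label of $f$, and $e,f$ lie in a common bag.

By Lemma \ref{lbags} these edges are linked, so stage $j$ has a sharing layer
$(e,f)$. Suppose that the labeling is safe and satisfies (I$_j$). By Lemma
\ref{lshare}(c), this layer satisfies
$\rho'(a)\equiv\rho(a)+\val_{p^2}(z^j_e)\pmod q$. Since $\|z^j_e\|_\infty<p$,
(\ref{edig}) gives
$$
z^j_e=\dig_{p^2}(\rho'(a))-\dig_{p^2}(\rho(a)).
$$
Thus $\zeta\theta=\alpha'\theta-\alpha\theta$, where $\alpha$ is a digit of
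$\rho(a)$ and $\alpha'$ is the corresponding digit of $\rho'(a)$. If $f=uv$,
then $\alpha\theta$ depends only on the labels on $E(u)$, and $\alpha'\theta$
only on the labels on $E(v)$. Assign each of the terms obtained to a vertex
whose labels determine it, and let $F_{j,v}$ be the sum of the terms assigned
to $v$. There are $O(n)$ terms, each of absolute value $q^{O(1)}=n^{O(1)}$.
This proves (\ref{elocal}).

\medskip\noindent{\em The family.}
Classify the valid and safe labelings by the values of all the $k(J+1)$
functions $F_{j,v}$, and by all their layers in stages $J-1$ and $J$. The
number of classes is at most
$n^{O(J)}q^{2\kappa|E|}=2^{O(\log^2n)}$. Let $\F$ be a largest class. By
(\ref{eN}),
$$
|\F|\ge N^\lambda\,2^{-O(\log^2n)}\ge2^{\lambda n-O(\log^2n)} .
$$
The functions $F_{j,v}$ are constant on $\F$, and $\Phi_j$ vanishes there. By
(\ref{elocal}), for each $j$ these constants add up to zero.

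It remains to show that $\F$ is faithful. Let $a^v\in\F$, $v\in V$, satisfy
$a^u_g=a^v_g$ for every edge $g=uv$. Let $a$ be the labeling that agrees with
$a^v$ on $E(v)$ for every $v$. Each safety condition involves only the labels
at one vertex, so $a$ is safe. Moreover, for every $j$,
$$
\sum_vF_{j,v}(a)=\sum_vF_{j,v}(a^v)=0 .
$$
Condition (I$_J$) involves only stages $J-1$ and $J$, where $a$ coincides with
the members of $\F$. So $a$ satisfies (I$_J$). If $a$ satisfies (I$_j$), then
$\Phi_j(a)=0$ by (\ref{elocal}). By (\ref{eback}), it then satisfies (II$_j$)
and, if $j\ge1$, also (I$_{j-1}$). Downward induction on $j$ shows that $a$ is
valid. Now (\ref{edet}) gives $a=a^v$ for every $v$, as required.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tmain}]
Choose $w$ by Lemma \ref{llp}, so that (\ref{ehyp}) holds. By Lemma
\ref{lmain}, $\Gamma$ has a faithful family of size $2^n$ whose labels have
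$m=n/\lambda+O(\log^2n)$ bits. By (\ref{eprot}),
$f(n,G)\le fc(G)n+O(\log^2n)$. The bound $f(n,G)\ge fc(G)n$ is from \cite{AES},
and is contained in (\ref{elow}) below.
\end{pf}

\subsection{The lower bound}

Consider an optimal protocol. Let $b(e)$ be the number of bits it sends along
the edge $e$ of $G$, and let $b(S)$ be the total over a cut $S$. By Lemma
\ref{lfaith}, $b(S)\ge n$. So every maximum fractional packing $\mu$ satisfies
\begin{equation}\label{elow}
f(n,G)\ \ge\ \sum_S\mu(S)b(S)\ =\ fc(G)n+\sum_S\mu(S)(b(S)-n),
\end{equation}
and all the terms of the last sum are nonnegative.

\begin{pf}[Proof of the remaining parts of Theorem \ref{ttri}]
Let $V_1,V_2,V_3$ and $\mu$ witness that $G$ is triangular, and let $\gamma$ be
twice the least of the numbers $\mu(\delta(V_i))$. Three players can simulate
the protocol, with player $i$ giving its input to all the vertices of $V_i$.
Hence $\frac12\sum_ib(\delta(V_i))\ge f(n,K_3)$. Since $fc(K_3)=3/2$,
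(\ref{elow}) gives
$$
\Delta(n,G)\ge\frac\gamma2\sum_{i=1}^3\big(b(\delta(V_i))-n\big)\ge\gamma\,\Delta(n,K_3).
$$

Now take the faithful family of an optimal protocol for $K_3$, and write
$\Delta_n=\Delta(n,K_3)$. Any two edges together carry at least $n$ bits, so
each edge carries at most $n/2+\Delta_n$ bits. Form a tripartite graph whose
classes are the three alphabets, by taking one triangle for each member of the
family. These triangles are edge-disjoint, since two labels determine a member.
By faithfulness, the graph has no other triangle. Therefore
$$
rs(N)\ge3\cdot2^n\quad\mbox{whenever}\quad N\ge3\cdot2^{n/2+\Delta_n}.
$$
If $\Delta(n,G)=o(\sqrt n)$, then $\Delta_n=o(\sqrt n)$. The largest $n$
allowed for a given $N$ is then $2\log N-o(\sqrt{\log N})$, and the last
assertion follows.
\end{pf}

\begin{pf}[Proof of Proposition \ref{punb}]
We use the hypergraph removal lemma, in the form of
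\cite[Corollary 1.14]{Ta}. Let $\mathcal H$ be a family of subsets of a finite
set $I$, all of the same size, and let $\varepsilon>0$. Then there is $\eta>0$
for which the following holds, for all finite nonempty sets $\Sigma_i$,
$i\in I$, and all $T_S\subseteq\prod_{i\in S}\Sigma_i$, $S\in\mathcal H$.
Suppose that at most an $\eta$ fraction of the points of
$\prod_{i\in I}\Sigma_i$ project into every $T_S$. Then one can delete at most
$\varepsilon\prod_{i\in S}|\Sigma_i|$ elements from each $T_S$ so that no such
point remains.

As $f(n,G)\ge f(n,K_k)$, we may assume that $G=K_k$. Suppose that
$f(n,K_k)\le kn/2+M$ for a constant $M$ and infinitely many $n$. Each of the
$k$ stars $\delta(v)$ carries at least $n$ bits, and together they carry at
most $kn+2M$. So each of them carries at most $n+2M$ bits.

Let $I$ be the edge set, let $\mathcal H$ be the family of stars, and let $T_S$
be the projection onto $S$ of the faithful family of the protocol. The points
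that project into every $T_S$ are exactly the $2^n$ members of the family.
Their fraction is at most $2^{n-kn/2}$, which tends to zero. Deleting an
element of some $T_S$ destroys only one member. Hence
$k\varepsilon2^{n+2M}\ge2^n$ for every fixed $\varepsilon>0$ and all large $n$
as above. This is false for small $\varepsilon$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cex}]
In each case we give an optimal cover as in Lemma \ref{llp}, and apply Theorem
\ref{tmain}. When $k\ge4$, it suffices to check that every cut of weight $1$
has a side consisting of a single vertex.
\begin{enumerate}
\item Give every edge weight $1/(k-1)$. This cover has total weight $k/2$, as
does the packing that gives weight $1/2$ to every star, so both are optimal.
Only the stars have weight $1$.
\item The constant weight $1/r$ is an optimal cover, for the same reason. If
each of three parts had exactly $r$ edges leaving it, there would be $r/2$
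edges between any two parts. This is impossible for odd $r$.
\item Give every edge weight $1/s$, for a total of $t$. The $t$ stars at the
vertices of the class of size $t$ form a packing of the same value. A set with
$i$ vertices from the class of size $s$ and $j$ vertices from the other class
defines a cut with $i(t-j)+j(s-i)$ edges. If $i\in\{0,s\}$, this is at least
$s$, with equality only for a star. If $0<i<s$, it is at least $t$, and it
equals $s$ only when $s=t\ge3$ and $(i,j)$ is $(1,0)$ or $(s-1,t)$. So the
weights form an optimal cover, and every cut of weight $1$ is a star.
\end{enumerate}
\end{pf}

\section{Open problems}

\begin{itemize}
\item Is the excess polylogarithmic for every connected graph? We could not
decide this. By Theorem \ref{ttri}, even the bound $o(\sqrt n)$ for a single
triangular graph would give denser Ruzsa--Szemer\'edi graphs than those known.
Our construction fails for a cycle because any two of its edges form a tight
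cut, which leaves no place to store the carries.
\item What is the order of $\Delta(n,K_4)$? We know only that it tends to
infinity and is $O(\log^2n)$. Our proof pays $O(\log n)$ bits in each of
$O(\log n)$ stages. Do $O(\log n)$ bits suffice altogether?
\item For which graphs is $\Delta(n,G)$ bounded? It is zero for trees. By
Theorem \ref{ttri} and Proposition \ref{punb}, it is unbounded for all
triangular graphs, and for all graphs with $k\ge3$ and $fc(G)=k/2$.
\item Does every triangular graph satisfy
$\Delta(n,G)=O(\Delta(n,K_3)+\log^2n)$?
\end{itemize}

\end{document}
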